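\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Fs}{F_{\mathrm{sep}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Freudenthal triple systems by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest root grades a split simple Lie algebra $\g$, and the component
$\g_1$ carries a quartic form and a skew-symmetric bilinear form. Helenius
proved that these make $\g_1$ a Freudenthal triple system, and found their
stabilizers for $\g=E_8$ and $\g=D_4$. We give short proofs of these theorems
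using only textbook facts about root systems and Chevalley bases. The
stabilizers come from one elimination argument, valid for all types $D$ and $E$
over every field of characteristic $\ne2,3$.
\end{abstract}
\maketitle

\section{Introduction}

The group $E_7$ acts on a $56$-dimensional space, preserving a quartic form $q$
and a skew-symmetric form $\gen{-,-}$. The group $\SL_2^3$ does the same on the
$8$-dimensional space of Bhargava's cubes (\cite{bhargava}). Helenius
(\cite{helenius}) studied these spaces as the components $\g_1$ of the graded
Lie algebras $E_8$ and $D_4$. He proved that $\g_1$ is a Freudenthal triple
system in types $B$, $D$, $E$ and $F$, and that in the two examples the
stabilizers, as algebraic subgroups of $\GL(\g_1)$, are
\begin{align*}
E_8:\quad \Stab(q)&=\gen{E_7,\mu_4}, & \Stab(q,\gen{-,-})&=E_7,\\
D_4:\quad \Stab(q)&=\gen{\SL_2^3,\mu_4}\rtimes S_3, &
\Stab(q,\gen{-,-})&=\SL_2^3\rtimes S_3.
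\end{align*}
We reprove all of these statements.

The proofs in \cite{helenius} use the classification of orbits in $\g_1$
(\cite{rohrle}), their closure relations, and calculations with structure
constants. The case $E_8$ is then reduced to the theorem that $E_6$ is the
stabilizer of a cubic form, and the case $D_4$ is finished separately. There
are several other routes to the description of $E_7$, which goes back to
Freudenthal (\cite{freud}). One can use Jordan algebras (\cite{brown},
\cite{springer}), or models built from subgroups of type $A_6$ or $A_7$
(\cite{aschbacher}, \cite{cooperstein}; see the account in \cite{LV}, \S3).
Bermudez, Garibaldi and Larsen (\cite{BGL}) treat both examples by combining
Demazure's theorem on automorphisms of flag varieties with results from
\cite{rohrle} and \cite{helenius}. Garibaldi and Guralnick (\cite{GG}) obtain
the identity component $E_7$ from Seitz's classification of irreducible
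subgroups. Versions that include characteristic~$2$, which we do not consider,
are in \cite{lurie} and \cite{LV}.

The proof given here needs no classification of orbits or subgroups, no
algebraic geometry and no previously known stabilizer. It never determines the
sign of a structure constant. After fixing notation (Section~\ref{secprelim}),
we write the $4$-linear form as one iterated bracket plus a correction
(Section~\ref{secforms}). This gives the triple system identity
(Section~\ref{secfts}) and shows which monomials occur in $q$
(Section~\ref{secq}). Two lemmas read off from the monomials
(Sections~\ref{seceigen} and~\ref{secrank}) let us row-reduce any element of
$\Stab(q)$ to a monomial matrix, two columns at a time. This determines
$\Stab(q)$ in all types $D$ and $E$ (Section~\ref{secgroups}). We specialize to
$E_8$ and $D_4$ in Sections~\ref{secE8} and~\ref{secD4}, and treat non-split
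groups in Section~\ref{secnonsplit}.

The simplification comes from the induction in Proposition~\ref{pmonomial},
which stays inside $\g_1$ instead of descending to a smaller group. Its
ingredients have precedents, listed in Table~\ref{tparallel}, although each is
proved here. In particular, Sections~\ref{secforms} and~\ref{secfts} condense
the known passage from graded Lie algebras to ternary algebras,
Lemma~\ref{lgrading} adapts an argument of Helenius, and clearing a column with
root elements is the device behind the Chevalley--Matsumoto decomposition.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|}
\hline
Lemma \ref{lformula}, Theorem \ref{tFTS}&
\cite{faulkner}; \cite{YA}; \cite{elduque}, Theorem 4.7\\
Lemma \ref{lroots}(c)& \cite{rohrle}, Lemma 2.4\\
Proposition \ref{pq}& \cite{helenius}, \S6\\
Lemma \ref{lgrading}& \cite{helenius}, \S\S7, 10\\
Lemma \ref{lclear}& \cite{matsumoto}; \cite{stein}\\
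\hline
\end{tabular}
\vskip6pt
\caption{Precedents for the individual steps}\label{tparallel}
\end{table}

\section{Preliminaries}\label{secprelim}

Our hypotheses are those of \cite{helenius}. The field $F$ has characteristic
$\ne2,3$, and $\g$ is the Lie algebra of a split simple $F$-group $G$ of rank
at least~$4$, not of type $A$ or $C$. Write $\Psi$ for the root system,
$\Delta$ for a base and $\rho$ for the highest root, and scale the inner
product so that $(\rho,\rho)=2$. Exactly one simple root $\alpha$ is not
orthogonal to $\rho$; it is long, and $(\alpha,\rho)=1$. Put
$\Delta_0=\Delta\setminus\{\alpha\}$.

The coefficient of $\alpha$ in a root $\beta$ is $(\beta,\rho)$. It defines a
$\Z$-grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. Fix a Chevalley basis with root
vectors $x_\beta$, and set
\[
e=x_\rho,\qquad f=x_{-\rho},\qquad h=[e,f],\qquad
\Lambda=\{\beta\in\Psi:(\beta,\rho)=1\}.
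\]
Then $\g_2=Fe$, $\g_{-2}=Ff$, and $\ad h$ is multiplication by $k$ on $\g_k$.
The $x_\beta$ with $\beta\in\Lambda$ are a basis of $\g_1$. The \emph{support}
$\supp v$ of $v\in\g_1$ is the set of $\beta$ whose coefficient in $v$ is
nonzero. For $\beta\in\Lambda$ we put $\beta'=\rho-\beta=-s_\rho\beta$, which
is again in $\Lambda$.

From Section~\ref{secq} on, $\Psi$ will have type $D$ or $E$. We then use the
following standard facts (\cite{humphreys}, \S\S9--12; \cite{carter},
Chapters 4, 6, 7 and~12).
\begin{enumerate}
\item[(F1)] The roots are the vectors of square length $2$ in $\Z\Psi$. Thus a
sum $\beta+\gamma$ of roots is a root exactly when $(\beta,\gamma)=-1$, and
then $[x_\beta,x_\gamma]=\pm x_{\beta+\gamma}$.
\item[(F2)] The automorphism group of $\Psi$ is $W\rtimes\Gamma$, where $W$ is
the Weyl group and $\Gamma$ is the group of diagram automorphisms. The group
$\Gamma$ fixes $\rho$. The stabilizer $W_0$ of $\rho$ in $W$ is generated by
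the reflections $s_\nu$, $\nu\in\Delta_0$.
\item[(F3)] For $\nu\in\Psi$ and $t\in F$, the automorphism
$u_\nu(t)=\exp(t\ad x_\nu)$ of $\g$ fixes $x_\beta$ if $(\beta,\nu)\ge0$, and
sends it to $x_\beta\pm tx_{\beta+\nu}$ if $(\beta,\nu)=-1$. The
$u_{\pm\nu}(t)$ generate an image of $\SL_2(F)$. This image contains an element
sending every $x_\beta$ to $\pm x_{s_\nu\beta}$ and, for each $t\ne0$, an
element multiplying every $x_\beta$ by $t^{(\beta,\nu)}$.
\item[(F4)] Each homomorphism $\chi\colon\Z\Psi\to F^\times$ gives an
automorphism $d_\chi$ of $\g$ with $d_\chi x_\beta=\chi(\beta)x_\beta$. The
group $\Gamma$ acts on $\g$ by automorphisms, with
$\sigma x_\beta=\pm x_{\sigma\beta}$; the sign is $+$ for $\beta\in\Delta$.
\end{enumerate}

\section{The bilinear and quartic forms}\label{secforms}

The two forms on $\g_1$ are defined by
\[
[x,y]=\gen{x,y}e,\qquad (\ad x)^4f=q(x)e.
\]
The first is nondegenerate, because $\gen{x_\beta,x_\gamma}\ne0$ exactly when
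$\gamma=\beta'$. We also write $q$ for the symmetric $4$-linear form with
$q(x,x,x,x)=q(x)$. The triple product $xyz$ is defined by
$\gen{w,xyz}=q(w,x,y,z)$.

\begin{lem}\label{lformula}
For all $w,x,y,z\in\g_1$,
\begin{multline}\label{eqformula}
q(w,x,y,z)e=[w,[x,[y,[z,f]]]]\\
+\tfrac12\bigl(\gen{w,x}\gen{y,z}+\gen{w,y}\gen{x,z}+\gen{w,z}\gen{x,y}\bigr)e.
\end{multline}
\end{lem}
\begin{proof}
The two sides agree when $w=x=y=z$, so it suffices to show that the right side
is symmetric. Let $a,b$ be two adjacent arguments and $c,d$ the other two, each
pair in its order of appearance. We have $[\ad a,\ad b]=\gen{a,b}\ad e$, and
$\ad e$ commutes with $\ad c$ and $\ad d$. So interchanging $a$ and $b$ adds
\[
-\gen{a,b}[c,[d,h]]=\gen{a,b}\gen{c,d}e
\]
to the iterated bracket. Inside the parentheses, it negates
$\gen{a,b}\gen{c,d}$ and exchanges the other two products. The changes cancel.
\end{proof}

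In terms of the triple product, the lemma says that
\begin{equation}\label{eqtriple}
xyz=[x,[y,[z,f]]]+\tfrac12\bigl(\gen{y,z}x+\gen{x,z}y+\gen{x,y}z\bigr).
\end{equation}
If $\beta\in\Lambda$ is long, then $2\beta-\rho$ has square length~$6$, so
$[x_\beta,[x_\beta,f]]=0$ and
\begin{equation}\label{eqrank}
q(y,z,x_\beta,x_\beta)=\gen{y,x_\beta}\gen{z,x_\beta}.
\end{equation}
Taking $\beta=\alpha$ shows that $q\ne0$.

\section{Freudenthal triple systems}\label{secfts}

We use the normalization of \cite{helenius}, \S5. A finite-dimensional space
with a nonzero quartic form and a nondegenerate skew-symmetric form is a
\emph{Freudenthal triple system} if its triple product satisfies
\begin{equation}\label{eqfts}
2(xxx)xy=\gen{y,x}xxx+\gen{y,xxx}x.
\end{equation}

\begin{thm}\label{tFTS}
The forms $q$ and $\gen{-,-}$ make $\g_1$ a Freudenthal triple system.
\end{thm}
\begin{proof}
Only \eqref{eqfts} remains to be checked. Put $n=[x,[x,f]]$ and $t=[x,n]$, so
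that $t=xxx$ by \eqref{eqtriple}. Since $\g_{-3}=0$,
\[
[n,f]=[[x,f],[x,f]]+[x,[[x,f],f]]=0.
\]
Applying the derivation $[-,n]$ to $n=[x,[x,f]]$ therefore gives
\[
0=[t,[x,f]]+[x,[t,f]].
\]
Hence the iterated brackets cancel when we expand $ytx+yxt$ by
\eqref{eqtriple}. What is left is $2\,txy=\gen{y,x}t+\gen{y,t}x$.
\end{proof}

\section{The monomials of the quartic form}\label{secq}

Assume from now on that $\Psi$ has type $D$ or $E$. For
$\beta,\gamma\in\Lambda$ we have $(\beta,\gamma)+(\beta,\gamma')=1$. So
$(\beta,\gamma)$ is $2$ if $\gamma=\beta$, is $-1$ if $\gamma=\beta'$, and is
$0$ or $1$ otherwise.

\begin{lem}\label{lroots}
\leavevmode
\begin{enumerate}
\item[(a)] If $\gamma\in\Lambda$ and $\gamma\ne\alpha$, then $(\gamma,\nu)=1$
for some $\nu\in\Delta_0$. Hence $W_0$ is transitive on $\Lambda$.
\item[(b)] Every $\nu\in\Delta_0$ is a difference of two elements of $\Lambda$.
Hence $\Lambda$ generates $\Z\Psi$.
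\item[(c)] If $\beta,\gamma\in\Lambda$ are orthogonal, there are
$\delta,\epsilon\in\Lambda$, both orthogonal to $\beta$, with
$\beta+\gamma+\delta+\epsilon=2\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The vector $\gamma-\alpha$ is a sum of elements of $\Delta_0$, and
$(\gamma,\gamma-\alpha)>0$. This gives $\nu$. As $s_\nu\gamma=\gamma-\nu$ lies
in $\Lambda$, transitivity follows by induction on the height.

(b) Add up the simple roots on the path from $\alpha$ to $\nu$ in the Dynkin
diagram, once including $\nu$ and once omitting it.

(c) Using $W_0$, arrange that $\beta=\alpha$ and that, subject to this,
$\gamma$ has the least possible height. Take $\nu$ as in (a). Then
$(\beta,\nu)=-1$, since otherwise $s_\nu$ would fix $\beta$ and lower $\gamma$.
So $\beta+\nu$ and $\gamma-\nu$ lie in $\Lambda$ and have inner product $1$
with $\beta$. Take $\delta=(\beta+\nu)'$ and $\epsilon=(\gamma-\nu)'$.
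\end{proof}

\begin{prop}\label{pq}
Let $\beta,\gamma,\delta,\epsilon\in\Lambda$. Then
$q(x_\beta,x_\gamma,x_\delta,x_\epsilon)\ne0$ if and only if
$\beta+\gamma+\delta+\epsilon=2\rho$.
\end{prop}
\begin{proof}
If the sum is not $2\rho$, every term on the right of \eqref{eqformula} is
zero. Assume that it is $2\rho$.

Suppose that no two of the roots add up to $\rho$. Then their inner products
are nonnegative. Each root is orthogonal to the sum of the other three, as in
$(\beta,2\rho-\beta)=0$, so the four are mutually orthogonal. In
\eqref{eqformula} the correction term vanishes, and the iterated bracket is
$\pm e$ by four applications of (F1).

Otherwise we may name the roots $\beta,\beta',\gamma,\gamma'$. If
$\gamma\in\{\beta,\beta'\}$, the value is $1$ by \eqref{eqrank}. If not, we may
assume $(\beta,\gamma)=0$ by exchanging $\gamma$ and $\gamma'$. Then $x_\gamma$
commutes with $[x_\beta,[x_{\beta'},f]]=\pm[x_\beta,x_{-\beta}]$, so
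\eqref{eqformula} gives
\[
q(x_{\gamma'},x_\gamma,x_\beta,x_{\beta'})
=\tfrac12\gen{x_{\gamma'},x_\gamma}\gen{x_\beta,x_{\beta'}}=\pm\tfrac12.
\qedhere
\]
\end{proof}

\section{Decompositions of $\g_1$}\label{seceigen}

Given $\beta\in\Lambda$, let $V_i=V_i(\beta)$ be the span of the
$x_\gamma\in\g_1$ with $(\gamma,\beta)=i$. Then
\[
\g_1=V_2\oplus V_1\oplus V_0\oplus V_{-1},\qquad
V_2=Fx_\beta,\qquad V_{-1}=Fx_{\beta'}.
\]
Proposition~\ref{pq} has two consequences:
\begin{gather}
q(V_i,V_j,V_k,V_l)=0\quad\text{unless }i+j+k+l=2;\label{eqdegree}\\
\text{if $v\in V_0$ and $q(x_\beta,v,V_0,V_0)=0$, then $v=0$.}\label{eqdetect}
\end{gather}
The first holds because $(2\rho,\beta)=2$. For the second, suppose
$\gamma\in\supp v$ and take $\delta,\epsilon$ from Lemma~\ref{lroots}(c). Only
the $x_\gamma$ component of $v$ contributes to
$q(x_\beta,v,x_\delta,x_\epsilon)$, which is therefore nonzero.

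\begin{lem}\label{lgrading}
Let $g\in\Stab(q)$ and $\beta,\gamma\in\Lambda$. If $gx_\beta\in Fx_\gamma$ and
$gx_{\beta'}\in Fx_{\gamma'}$, then $gV_i(\beta)=V_i(\gamma)$ for all $i$.
\end{lem}
\begin{proof}
It suffices to describe $V_1$ and $V_0$ using only $q$ and the lines $Fx_\beta$
and $Fx_{\beta'}$. By \eqref{eqrank}, $M=V_1\oplus V_0$ is the common kernel of
$q(-,x_{\beta'},x_\beta,x_\beta)$ and $q(-,x_\beta,x_{\beta'},x_{\beta'})$. By
\eqref{eqdegree} and \eqref{eqdetect},
\[
V_1=\{v\in M:q(x_\beta,v,M,M)=0\}.
\]
Finally, $V_0(\beta)=V_1(\beta')$.
\end{proof}

\section{Rank one elements}\label{secrank}

An element $v\in\g_1$ has \emph{rank one} if the symmetric bilinear form
$q(v,v,-,-)$ has rank one (cf.~\cite{ferrar}; \cite{helenius}, \S4). This
property is preserved by $\Stab(q)$. By \eqref{eqrank}, every column $gx_\beta$
of every $g\in\Stab(q)$ has rank one. The next lemma supplies the operations
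with which we will clear such a column.

\begin{lem}\label{linvariant}
Let $\phi$ be an automorphism of $\g$ that preserves the grading, and let
$\phi e=ce$. Then $\gen{\phi x,\phi y}=c\gen{x,y}$ and $q(\phi x)=c^2q(x)$.
\end{lem}
\begin{proof}
The relation $[[e,f],e]=2e$ forces $\phi f=c^{-1}f$. Now apply $\phi$ to the
equations defining the forms.
\end{proof}

Let $L$ be the subgroup of $\GL(\g_1)$ generated by the $u_\nu(t)$ with
$(\nu,\rho)=0$. These automorphisms fix $e$, so $L$ preserves both forms.

\begin{lem}\label{lclear}
Let $v$ have rank one and let $\delta\in\supp v$. Then $uv\in Fx_\delta$ for
some $u\in L$ that is a product of elements $u_{\epsilon-\delta}(t)$ with
$\epsilon\in\supp v$ and $(\epsilon,\delta)=1$.
\end{lem}
\begin{proof}
Write $v=v_2+v_1+v_0+v_{-1}$ with $v_i\in V_i=V_i(\delta)$, so $v_2\ne0$. For
$\epsilon\in\supp v_1$, the difference $\epsilon-\delta$ is a root orthogonal
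to $\rho$, and $u_{\epsilon-\delta}(t)-1$ maps each $V_i$ into $V_{i-1}$ (where
$V_{-2}=0$). For suitable $t$, the element $u_{\epsilon-\delta}(t)$ removes the
$x_\epsilon$ term of $v$ without changing $v_2$ or the other terms of $v_1$.
Doing this for each $\epsilon$, we reduce to the case $v_1=0$.

We claim that now $v=v_2$. Put $b=q(v,v,-,-)$. By \eqref{eqdegree} and
\eqref{eqrank},
\[
b(x_{\delta'},x_{\delta'})=q(v_2,v_2,x_{\delta'},x_{\delta'})\ne0,\qquad
b(x_{\delta'},V_0)=0.
\]
Since $b$ has rank one, $V_0$ lies in its radical. For $y,z\in V_0$ we get
$0=b(y,z)=2q(v_2,v_0,y,z)$, so $v_0=0$ by \eqref{eqdetect}. As $|\Lambda|>2$,
some $\gamma\in\Lambda$ is orthogonal to $\delta$. Then
$0=b(x_\gamma,x_{\gamma'})=2q(v_2,v_{-1},x_\gamma,x_{\gamma'})$, so $v_{-1}=0$
by Proposition~\ref{pq}.
\end{proof}

\section{The stabilizer of the quartic form: types $D$ and $E$}\label{secgroups}

An element of $\GL(\g_1)$ is \emph{monomial} if it permutes the lines
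$Fx_\beta$, $\beta\in\Lambda$.

\begin{prop}\label{pmonomial}
For every $g\in\Stab(q)$, the coset $Lg$ contains a monomial element.
\end{prop}
\begin{proof}
Call $\beta\in\Lambda$ \emph{settled} for $g$ if there is $\kappa\in\Lambda$
with $gx_\beta\in Fx_\kappa$ and $gx_{\beta'}\in Fx_{\kappa'}$.

Suppose we apply Lemma~\ref{lclear} to any column $v$ of $g$ and replace $g$ by
$ug$. Then every settled root $\beta$ remains settled. Indeed, $v$ lies in a
single $V_i(\kappa)$ by Lemma~\ref{lgrading}. The roots $\epsilon-\delta$ used
in $u$ are differences of elements of $\supp v$, so they are orthogonal to
$\kappa$, and hence to $\kappa'=\rho-\kappa$. Thus $u$ fixes $x_\kappa$ and
$x_{\kappa'}$.

It remains to show that two such steps settle any given $\gamma\in\Lambda$.
With the first, we arrange that $gx_\gamma\in Fx_\delta$ for some $\delta$. Put
$w=gx_{\gamma'}$. Since $g$ preserves $q$, we have
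$q(w,w,x_\delta,x_\delta)\ne0$, so $\delta'\in\supp w$ by \eqref{eqrank}. With
the second step, we move $w$ into $Fx_{\delta'}$ by elements
$u_{\epsilon-\delta'}(t)$ with $(\epsilon,\delta')=1$. These fix $x_\delta$,
because $(\epsilon-\delta',\delta)=0+1=1$. Now $\gamma$ is settled.
\end{proof}

Let $D\subset\GL(\g_1)$ be the group of the $d_\chi$ with $\chi(\rho)=\pm1$. We
also regard $\Gamma$ as a subgroup of $\GL(\g_1)$; it acts faithfully by
Lemma~\ref{lroots}(b).

\begin{thm}\label{tstab}
In types $D$ and $E$, we have $\Stab(q)=L\,D\,\Gamma$.
\end{thm}
\begin{proof}
All three factors preserve $q$, by Lemma~\ref{linvariant}. Conversely, let
$g\in\Stab(q)$. By Proposition~\ref{pmonomial} we may assume that
$gx_\beta\in Fx_{\pi\beta}$ for a permutation $\pi$ of $\Lambda$. We have
$\pi(\beta')=(\pi\beta)'$ by \eqref{eqrank}, so $\pi$ preserves inner products
by Lemma~\ref{lgrading}. Since $\Lambda$ generates $\Z\Psi$, the permutation
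extends to an isometry of $\Z\Psi$, which fixes $\rho=\beta+\beta'$. By (F1)
and (F2), $\pi=w\sigma$ with $w\in W_0$ and $\sigma\in\Gamma$. By (F3), $w$ is
induced by a monomial element $n\in L$. Replacing $g$ by $n^{-1}g\sigma^{-1}$,
we may assume that $gx_\beta=c_\beta x_\beta$ for all $\beta\in\Lambda$.

By Proposition~\ref{pq}, $c_\beta c_\gamma c_\delta c_\epsilon=1$ whenever the
four subscripts add up to $2\rho$. It follows that $c_\beta/c_\gamma$ depends
only on $\beta-\gamma$: if $\beta-\gamma=\delta-\epsilon$, then
\[
c_\beta c_\epsilon=(c_{\gamma'}c_{\delta'})^{-1}=c_\gamma c_\delta.
\]
By Lemma~\ref{lroots}(b), we may therefore define $\chi$ on the basis $\Delta$
by $\chi(\alpha)=c_\alpha$ and $\chi(\nu)=c_\beta/c_\gamma$ for
$\nu=\beta-\gamma\in\Delta_0$. Lemma~\ref{lroots}(a) and induction on the
height give $\chi(\beta)=c_\beta$ for all $\beta\in\Lambda$. Finally
$\chi(\rho)^2=c_\alpha^2c_{\alpha'}^2=1$, so $g=d_\chi\in D$.
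\end{proof}

To put this in the form given in the introduction, we compare $D$ with $L$ and
the group $\mu_4$ of scalar fourth roots of unity.

\begin{lem}\label{ltorus}
Suppose that $G=E_8$ or that $F$ is separably closed. If $\chi(\rho)=1$, then
$d_\chi\in L$. If $F$ contains a square root $i$ of $-1$, then
$LD=\gen{L,\mu_4}$.
\end{lem}
\begin{proof}
The map $\beta\mapsto((\beta,\nu))_{\nu\in\Delta}$ embeds $\Z\Psi$ in
$\Z^\Delta$. The index is the determinant of the Cartan matrix, which is $1$
for $E_8$ and at most $4$ in the other cases. Under either hypothesis $\chi$
extends to $\Z^\Delta$, so
$\chi(\beta)=\prod_{\nu\in\Delta}t_\nu^{(\beta,\nu)}$ for some
$t_\nu\in F^\times$. Taking $\beta=\rho$ gives $t_\alpha=1$. Hence
$d_\chi\in L$ by (F3).

The scalar $i$ is $d_\psi$ for $\psi(\beta)=i^{(\beta,\rho)}$, and
$\psi(\rho)=-1$. So $i\in D$ and $D\subset L\cup iL$.
\end{proof}

\section{The stabilizer of the quartic form: $G=E_8$}\label{secE8}

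For $G=E_8$ the roots orthogonal to $\rho$ form a system of type $E_7$. The
group $L$ is then the Chevalley group $E_7(F)$, the group of $F$-points of the
split simply connected group, in its $56$-dimensional representation
(\cite{steinberg}, \S\S3, 5).

\begin{thm}\label{tE8}
Let $G=E_8$. Then $\Stab(q,\gen{-,-})=E_7(F)$. If $-1$ is a square in $F$, then
$\Stab(q)=\gen{E_7(F),\mu_4}$.
\end{thm}
\begin{proof}
Here $\Gamma=1$, so $\Stab(q)=LD$ by Theorem~\ref{tstab}. An element of
$Ld_\chi$ multiplies $\gen{-,-}$ by $\chi(\rho)$. Both claims now follow from
Lemma~\ref{ltorus}.
\end{proof}

Taking $F$ algebraically closed gives the equalities of algebraic groups in the
introduction. Over an arbitrary $F$, the same proof shows that $\Stab(q)$ is
generated by $E_7(F)$ and the involution
$x_\beta\mapsto(-1)^{(\beta,\alpha)}x_\beta$ (cf.~\cite{cooperstein}). This
involution negates $\gen{-,-}$, so the hypothesis on $-1$ cannot be dropped
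from the statement about $F$-points.

\section{The stabilizer of the quartic form: $G=D_4$}\label{secD4}

For $G=D_4$ the set $\Delta_0$ consists of three mutually orthogonal roots
$\alpha_1,\alpha_3,\alpha_4$, which are permuted by $\Gamma=S_3$. Thus $L$ is
the image of $\SL_2(F)^3$ in $\GL(\g_1)$. As in \cite{helenius}, we denote this
image by $\SL_2^3$. Theorem~\ref{tstab} gives $\Stab(q)$ over any $F$; to
identify the algebraic groups we may take $F$ separably closed.

\begin{thm}\label{tD4}
Let $G=D_4$ and let $F$ be separably closed. Then
\[
\Stab(q)=\gen{\SL_2^3,\mu_4}\rtimes S_3,\qquad
\Stab(q,\gen{-,-})=\SL_2^3\rtimes S_3.
\]
\end{thm}
\begin{proof}
Theorem~\ref{tstab} and Lemma~\ref{ltorus} give
$\Stab(q)=\gen{L,\mu_4}\,\Gamma$. The three images of $\SL_2(F)$ are distinct,
since they are nonabelian and commute with each other. Each is normalized by
$\gen{L,\mu_4}$, while $\Gamma$ permutes them faithfully. So the product is
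semidirect.

By (F1),
\[
e=\pm[x_\alpha,[x_{\alpha_1},[x_{\alpha_3},[x_{\alpha_4},x_\alpha]]]].
\]
The three operators $\ad x_{\alpha_j}$ commute, so $\Gamma$ fixes $e$. By
Lemma~\ref{linvariant}, an element of $Ld_\chi\Gamma$ multiplies $\gen{-,-}$ by
$\chi(\rho)$. Lemma~\ref{ltorus} now gives $\Stab(q,\gen{-,-})=L\,\Gamma$.
\end{proof}

\section{Non-split groups}\label{secnonsplit}

In \cite{helenius}, \S12, the group $G$ may be a non-split form of one of the
groups in Section~\ref{secprelim}, provided that the cocharacter $\rho^\vee$
giving the grading is defined over $F$. One chooses $e\ne0$ in $\g_2$, takes
the $f\in\g_{-2}$ with $[[e,f],e]=2e$, and defines the forms as before.

Over a separable closure $\Fs$ the group splits, and $e=cx_\rho$,
$f=c^{-1}x_{-\rho}$ for some $c$. The automorphism $d_\chi$ with
$\chi(\beta)=c^{(\beta,\alpha)}$ carries $(x_\rho,x_{-\rho})$ to $(e,f)$, so it
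identifies these forms with the split ones. The triple system axioms can be
checked over $\Fs$, so Theorem~\ref{tFTS} holds for $G$. Likewise,
Theorems~\ref{tE8} and~\ref{tD4} describe its stabilizers over $\Fs$.

\end{document}
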